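\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp Blowup Criteria for Stagnation-point Form Solutions]
{Sharp Blowup Criteria for Stagnation-point Form Solutions\\ of the Inviscid 2d Boussinesq Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inviscid 2d Boussinesq equations on a strip admit solutions $u=(f(t,x),-yf_x(t,x))$, $\theta=y\rho(t,x)$. Sarria and Wu proved that these blow up under Dirichlet conditions if $\rho_0\geq0$ and $f_0'$ is largest only at boundary points where $f_0''\neq0$. We show that the relevant maximum of $f_0'$ is the one over the zero set of $\rho_0$. A necessary and sufficient condition for blowup is obtained for nonnegative $\rho_0$ with zeros of finite order, together with the blowup rates, and for all real-analytic Dirichlet data of arbitrary sign. In particular, periodic solutions are global when $\rho_0\geq0$ has only zeros of finite order. This restriction is needed: we construct $C^\infty$ periodic data, with $\rho_0$ positive except at one point, whose solution blows up in finite time.
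\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article is concerned with the lifespan of solutions of
\begin{equation}\label{reduced}
\begin{cases}
f_{xt}+ff_{xx}-f_x^2+\rho=I(t),\qquad & x\in[0,1],\ t>0,\\
\rho_t+f\rho_x=\rho f_x, & x\in[0,1],\ t>0,\\
I(t)=\int_0^1\rho\,dx-2\int_0^1f_x^2\,dx, & t>0,\\
f(0,x)=f_0(x),\quad\rho(0,x)=\rho_0(x), & x\in[0,1],
\end{cases}
\end{equation}
under the Dirichlet conditions
\begin{equation}\label{dbc}
f(t,0)=f(t,1)=0,\qquad\rho(t,0)=\rho(t,1)=0,
\end{equation}
or the periodic conditions
\begin{equation}\label{pbc}
f(t,x+1)=f(t,x),\qquad\rho(t,x+1)=\rho(t,x),\qquad\int_0^1f(t,x)\,dx=0.
\end{equation}
The data are always $C^\infty$ and satisfy the boundary conditions. Under \eqref{pbc} we work on the circle $\mathbb R/\mathbb Z$, all of whose points count as interior points. System \eqref{reduced} governs the solutions of the Boussinesq equations
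\[
u_t+(u\cdot\nabla)u=-\nabla p+\theta e_2,\qquad\nabla\cdot u=0,\qquad\theta_t+u\cdot\nabla\theta=0
\]
on $[0,1]\times(0,\infty)$ that have the stagnation-point form $u=(f,-yf_x)$, $\theta=y\rho$. Their vorticity is $-yf_{xx}$ and their energy is infinite. For singularities of finite-energy solutions, which we do not address, see \cite{EJ,CH} and, with forcing, \cite{AB}.

By \cite[Theorem 1.1]{SW}, each of the two problems has a unique local solution $(f,\rho)$, continuous in time with values in $H^2\times H^1$, which continues as long as $\int_0^t\|f_x\|_{L^\infty}$ is finite. We write $T^*$ for its maximal time of existence. Blowup means $T^*<\infty$.

When $\rho\equiv0$, \eqref{reduced} is the inviscid Proudman--Johnson equation. Criteria for its blowup and global existence are found in \cite{CISY,SS1,SS2,Kog}. Collot, Ibrahim and Lin \cite{CIL} described a stable boundary singularity, with its rate and profile, for data close to that profile; see also \cite{CPT,CIQ}. Ibrahim, Lin, Qian and Titi \cite{ILQT} extended this perturbative result to a hydrostatic model in which the temperature is coupled differently.

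For \eqref{reduced} itself, the strongest result known to us is that of Sarria and Wu \cite[Theorem 1.2]{SW}. They proved blowup under \eqref{dbc} when $\rho_0\geq0$ and $f_0'$ attains its maximum over $[0,1]$ only at endpoints where $f_0''\ne0$. They also found a one-parameter family of explicit global solutions with $\rho_0=\sin^2(2\pi x)$. Other velocity profiles were left open, and it was suggested that smooth periodic data do not blow up. Chen and Sarria \cite{CS} later studied a damped three-dimensional analogue. Their work includes an explicit, effectively one-dimensional, periodic singularity with the nonpositive temperature $\rho_0=-\sin^2(2\pi x)$.

To state our results, let $Z$ be the zero set of $\rho_0$. If $Z\neq\emptyset$, as is always the case under \eqref{dbc}, set
\begin{equation}\label{S}
m=\max_Zf_0',\qquad b=m-f_0',\qquad S=\{x\in Z:\ f_0'(x)=m\}.
\end{equation}
Let $\partial_\nu$ be the inward derivative at an endpoint. We call $x^*\in S$ \emph{degenerate} if it is an interior point, or if it is an endpoint with $\rho_0'(x^*)=0$ and $\partial_\nu f_0'(x^*)\geq0$. We also attach to the data the scalar problem
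\begin{equation}\label{ode}
G''(\eta)=\Phi(\eta,G(\eta))^3,\qquad G(0)=G'(0)=0,\qquad
\Phi(\eta,G)=\int_0^1\frac{dx}{1+\eta\,b(x)+G\rho_0(x)}.
\end{equation}
Let $[0,\eta_*)$ be the maximal interval on which it has a solution with the denominator positive for all $x$, and put
\[
P_*=\lim_{\eta\nearrow\eta_*}G'(\eta)\in(0,\infty],\qquad\qquad
\Lambda=\min_{\pi/2<\vartheta<\pi}\frac{8\vartheta^3}{|\cos\vartheta|\sin^3\vartheta}\approx199.
\]

\begin{theorem}\label{main}
Consider \eqref{reduced} with \eqref{dbc} or \eqref{pbc}, and let $\rho_0\geq0$.
\begin{enumerate}
\item If $Z=\emptyset$, then $T^*=\infty$.
\item If $S$ contains a degenerate point, then $T^*=\infty$, provided that
\begin{equation}\label{hyp}
\rho_0\text{ vanishes to finite order at each point of }S,\quad\text{or}\quad f_0'-m\leq C\rho_0\text{ for some constant }C.
\end{equation}
\item Suppose $Z\ne\emptyset$ and $S$ contains no degenerate point, so that \eqref{dbc} holds and $S\subset\{0,1\}$. Let $p_0$ be the least $p\geq0$ such that $\partial_\nu f_0'\leq p\,\partial_\nu\rho_0$ on $S$, and let $B_0=b+p_0\rho_0$. Then $p_0\leq P_*<\infty$, and
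\[
T^*<\infty\quad\text{if and only if}\quad P_*>p_0.
\]
In particular, blowup occurs in each of the following cases:
\begin{enumerate}
\item $\partial_\nu f_0'\leq0$ on $S$;
\item $B_0\leq0$ at some point of $(0,1)$;
\item $B_0'(x^*)=0$ and $B_0''(x^*)<(\Lambda|\rho_0'(x^*)|)^{1/2}$ at some $x^*\in S$.
\end{enumerate}
Whenever blowup occurs, each $x^*\in S$ has a constant $c^*>0$ such that, as $t\nearrow T^*$,
\begin{equation}\label{rates}
f_x(t,x^*)\sim\frac1{T^*-t},\qquad\qquad\partial_\nu f_x(t,x^*)\sim-c^*\,\frac{|\ln(T^*-t)|}{T^*-t}.
\end{equation}
\end{enumerate}
\end{theorem}

The blowup theorem of \cite{SW} is a special case of (3a), and the global solutions of \cite{SW} fall under (2). So do the data $f_0=\sin(2\pi x)$, $\rho_0=\sin^2(2\pi x)$, left undecided in \cite[Remark 3.3]{SW}. More generally, for Dirichlet data with $\rho_0\ge0$ and $f_0'$ attaining its maximum at an endpoint, (2) and (3a) show that blowup occurs if and only if $S$ has no degenerate point. The constant $\Lambda$ is optimal, and the nonlocal number $P_*$ cannot be replaced by information on the data near $Z$; see Remark \ref{steady}.

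By (1) and (2), periodic solutions are global, for every $f_0$, if $\rho_0\geq0$ has only zeros of finite order. For general smooth $\rho_0\geq0$ this is false.

\begin{theorem}\label{flat}
There exist $C^\infty$ data satisfying both \eqref{dbc} and \eqref{pbc}, with $\rho_0>0$ on $(0,1)$, for which $T^*<\infty$. Thus \eqref{hyp} cannot be omitted under either boundary condition.
\end{theorem}

For analytic data no sign condition is required.

\begin{theorem}\label{analytic}
Consider \eqref{reduced} with \eqref{dbc} or \eqref{pbc}, and let $f_0,\rho_0$ be real-analytic on $[0,1]$.
\begin{enumerate}
\item If $Z\neq\emptyset$, then $T^*=\infty$ if and only if $\eta_*=\infty$ and either $P_*=\infty$ or $f_0''(x^*)=P_*\rho_0'(x^*)$ for some $x^*\in S$.
\item If $\rho_0$ takes a negative value, then $T^*<\infty$, except possibly when, for some $p>0$, the function $f_0'-p\rho_0$ is constant or attains its maximum, with vanishing derivative, at a zero of $\rho_0$.
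\end{enumerate}
\end{theorem}

The paper is organized as follows. In \S\ref{sec:ode} we express $T^*$ through \eqref{ode} and derive regularity criteria. The blowup statements of Theorems \ref{main} and \ref{analytic} are proved in \S\ref{sec:blowup}, and the global ones in \S\ref{sec:global}. Theorem \ref{flat} is proved in \S\ref{sec:flat}, and \S\ref{sec:concl} lists what remains open.

\section{Reduction to a Scalar Equation and Regularity Criteria}\label{sec:ode}

The reciprocal of the Jacobian of the flow satisfies a linear second-order equation in time. This fact, the change of time below, and the resulting representation of the Jacobian are taken from \cite[\S3]{SW}, and have earlier versions in \cite{CISY,Con,SS1}. We modify that representation in two ways: we normalize it at a point of $S$, and we replace its implicit integral relations by the closed equation \eqref{ode}.

Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $A\asymp A'$ if $cA'\leq A\leq CA'$, and $A\sim A'$ if $A/A'\to1$. A dot denotes $d/dt$, and $s$ denotes the distance from $x$ to the point under discussion.

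\begin{lemma}\label{construct}
Let $r(x)$ be smooth, let $D(\eta,x)>0$ be smooth on $[\eta_0,\eta_1)\times[0,1]$, and put $\phi(\eta)=\int_0^1D^{-1}dx$. Assume that
\[
D_{\eta\eta}+\epsilon D=\phi^3r,\qquad\epsilon\in\{0,1\},
\]
that $r(0)=r(1)=0$ in case \eqref{dbc}, and that $r,D$ are smooth and periodic in case \eqref{pbc}. Define
\[
t=\int_{\eta_0}^\eta\phi^2,\qquad T=\int_{\eta_0}^{\eta_1}\phi^2,\qquad\gamma(t,x)=\gamma(t,0)+\int_0^x\frac{dx'}{\phi(\eta)D(\eta,x')}.
\]
Here $\gamma(t,0)=0$ in case \eqref{dbc}, while in case \eqref{pbc} it is fixed by $\gamma(0,0)=0$ and $\int_0^1\dot\gamma\gamma_x\,dx=0$. Then $f\circ\gamma=\dot\gamma$ and $\rho\circ\gamma=r\gamma_x$ define a smooth solution of the boundary value problem on $[0,T)$, and
\begin{equation}\label{fx}
f_x\circ\gamma=-\frac1{\phi^2}\left(\frac{\phi'}{\phi}+\frac{D_\eta}{D}\right).
\end{equation}
\end{lemma}

\begin{proof}
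Since $\gamma_x>0$ has integral one, $\gamma(t,\cdot)$ is a diffeomorphism of the interval or of the circle, and the boundary conditions hold. Put $\omega=1/\gamma_x=\phi D$. Then $f_x\circ\gamma=-\dot\omega/\omega$, which gives \eqref{fx} and the equation for $\rho$. Moreover,
\[
\dot\omega=\dot\phi D+\phi^{-1}D_\eta,\qquad\ddot\omega=\ddot\phi D+\phi^{-3}D_{\eta\eta}=r-J(t)\omega,\qquad J=\epsilon\phi^{-4}-\ddot\phi/\phi.
\]
Differentiating $-\dot\omega/\omega$ in time now yields $f_{xt}+ff_{xx}-f_x^2+\rho=J$. Integration in $x$ shows that $J=I$.
\end{proof}

For the rest of this section $Z\neq\emptyset$. Unless stated otherwise, $G$ solves \eqref{ode} and
\[
P=G',\qquad D=1+\eta b+G\rho_0,\qquad\phi(\eta)=\Phi(\eta,G(\eta)).
\]
Both $G$ and $P$ are increasing. Also $D\geq1$ on $Z$, and $D=1$ on $S$. We often use the following bound: if $0<\alpha\leq\lambda$ and $s_0>0$ is fixed, then
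\begin{equation}\label{quad}
D\leq C(\alpha+\lambda s^2)\ \text{ for }0\leq s\leq s_0\text{ on one side of a point}\quad\Longrightarrow\quad\phi\geq c(\alpha\lambda)^{-1/2}.
\end{equation}
To see this, integrate $1/D$ over $s\leq s_0\sqrt{\alpha/\lambda}$.

\begin{lemma}\label{time}
The maximal time of existence is $T^*=\int_0^{\eta_*}\phi^2\,d\eta$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{construct} with $r=\rho_0$ and $\epsilon=0$. At $\eta=0$ we have $D=\phi=1$, $D_\eta=b$ and $\phi'=-m$. By \eqref{fx} the initial data are $(f_0,\rho_0)$, so $T^*\geq T$. Suppose $T<T^*$. Then $\gamma_x=\exp\int_0^tf_x\circ\gamma$ stays between two positive constants on $[0,T)$. The same is true of $\phi$, because $D=1$ on $S$, and therefore of $D$. Hence $\eta_*<\infty$, $G''$ is bounded, and $G$ continues past $\eta_*$, a contradiction.
\end{proof}

\begin{lemma}\label{nocontact}
If $\rho_0\geq0$, then $\eta_*=\infty$. The same holds for any smooth $b$ that is nonnegative on $Z$, and for any starting values $\eta,G,G'\geq0$ at which $D>0$.
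\end{lemma}

\begin{proof}
Suppose $\eta_*<\infty$. The compact set $K=\{\eta_*b\leq-1/2\}$ is disjoint from $Z$, and $D\geq1/2$ off $K$. If $P\to\infty$, then $D_\eta=b+P\rho_0>0$ on $K$ for $\eta$ near $\eta_*$. So $D$ is bounded away from zero and $P'=\phi^3$ is bounded, which is absurd. Thus $P$ is bounded, and $|D-D_*|\leq C(\eta_*-\eta)$ for a smooth function $D_*(x)\geq0$. By maximality $D_*$ vanishes at some point of $K$, which is an interior point. Near it $D\leq C(\eta_*-\eta+s^2)$. By \eqref{quad}, $P'\geq c(\eta_*-\eta)^{-3/2}$, contradicting the boundedness of $P$.
\end{proof}

Now suppose $\eta_*=\infty$ and $P_*<\infty$, with $\rho_0$ of any sign. Define
\begin{equation}\label{Bz}
B=b+P_*\rho_0,\qquad z(\eta)=P_*\eta-G(\eta)=\int_0^\infty\min(\eta,\xi)\,\phi(\xi)^3\,d\xi.
\end{equation}
For $\eta>0$ the function $z$ is positive and increasing, $z=o(\eta)$ as $\eta\to\infty$, and
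\begin{equation}\label{Dz}
D=1+\eta B-z\rho_0,\qquad z'=\int_\eta^\infty\phi^3,\qquad z''=-\phi^3.
\end{equation}
In particular $B=\lim D/\eta\geq0$, and $B=0$ on $S$.

\begin{lemma}\label{limit}
Suppose $\eta_*=\infty$ and $P_*<\infty$.
\begin{enumerate}
\item[(i)] Every zero of $B$ outside $S$ is a point where $\rho_0<0$.
\item[(ii)] If $B'(x^*)=0$ for some $x^*\in S$, then $T^*=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $Z\setminus S$ we have $B=b>0$. If $B(x_1)=0<\rho_0(x_1)$, then $x_1$ is an interior minimum of $B$, so $D\leq1+C\eta s^2$ near $x_1$. By \eqref{quad}, $\phi\geq c\eta^{-1/2}$ for large $\eta$. Then $z'\geq c\eta^{-1/2}$ and $z\to\infty$, contradicting $D(\eta,x_1)=1-z\rho_0(x_1)>0$.

(ii) Assume $T^*<\infty$. Suppose first that some point of $S$ with $B'=0$ has a side, inside the domain, toward which the derivative of $\rho_0$ is nonnegative. On that side $D\leq1+C\eta s^2$, so $\phi^2\geq c/\eta$, contradicting Lemma \ref{time}. Every interior point of $S$ is of this kind.

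Hence $S\subset\{0,1\}$, and at each point of $S$ either $\partial_\nu B>0$, or $B'=0$ and $\partial_\nu\rho_0<0$. Together with (i), this gives $\lambda B-\rho_0\geq c\dist(x,S)$ on $[0,1]$ for a large constant $\lambda$. For large $\eta$ we have $\eta\geq\lambda z$, so $D\geq1+cz\dist(x,S)$ and $\phi\leq Cz^{-1}\ln(2+z)$. The last expression decreases with $\eta$, whence
\[
z'(\eta)\leq T^*\sup_{[\eta,\infty)}\phi\leq Cz^{-1}\ln(2+z)\leq Cz^{-1}\ln\eta.
\]
Thus $z^2\leq C\eta\ln\eta$. Near $x^*$ we obtain $D\leq1+Czs+C\eta s^2\leq C(1+s^2\eta\ln\eta)$. By \eqref{quad}, $\phi^2\geq c/(\eta\ln\eta)$, which again contradicts Lemma \ref{time}.
\end{proof}

\section{Blowup}\label{sec:blowup}

We first treat nonnegative temperatures when no point of $S$ is degenerate. Blowup then corresponds to $B$ having only simple zeros. Afterwards we turn to temperatures of arbitrary sign.

\begin{proof}[Proof of Theorem \ref{main}(3)]
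By Lemma \ref{nocontact}, $\eta_*=\infty$. At each point of $S$, either $\partial_\nu\rho_0>0$, or $\partial_\nu\rho_0=0<\partial_\nu b$. So $p_0$ is finite, and $\partial_\nu(b+p\rho_0)>0$ on $S$ for all $p>p_0$. Since $b>0$ on $Z\setminus S$, for large $p$ we have $b+p\rho_0\geq c\dist(x,S)$ on $[0,1]$. If $P_*=\infty$, then eventually $G\geq p\eta$ and $\phi\leq C\eta^{-1}\ln\eta$, which contradicts $P_*=\int_0^\infty\phi^3$. Thus $P_*<\infty$, and $\partial_\nu B\geq0$ on $S$ gives $P_*\geq p_0$.

If $P_*=p_0$, then $p_0>0$, and the minimality of $p_0$ gives a point of $S$ where $B'=0$. By Lemma \ref{limit}(ii), $T^*=\infty$.

If $P_*>p_0$, then $\partial_\nu B>0$ on $S$, and $B>0$ off $S$ by Lemma \ref{limit}(i). Hence $\rho_0\leq CB$, and \eqref{Dz} gives $D=(1+o(1))(1+\eta B)$ and $D_\eta=(1+o(1))B$, uniformly in $x$. With $k=\sum_{x^*\in S}1/\partial_\nu B(x^*)$ we find
\[
\phi\sim\int_0^1\frac{dx}{1+\eta B}\sim\frac{k\ln\eta}{\eta},\qquad
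-\phi'\sim\int_0^1\frac{B\,dx}{(1+\eta B)^2}\sim\frac{k\ln\eta}{\eta^2}.
\]
Therefore $T^*<\infty$ and $T^*-t=\int_\eta^\infty\phi^2\sim k^2\eta^{-1}\ln^2\eta$. At $x^*\in S$ we have $\gamma=x^*$, $D=1$ and $D_\eta=0$. So \eqref{fx} and its $x$-derivative give
\[
f_x(t,x^*)=-\frac{\phi'}{\phi^3},\qquad f_{xx}(t,x^*)=-\frac{b'(x^*)+P\rho_0'(x^*)}{\phi}.
\]
This proves \eqref{rates} with $c^*=k\,\partial_\nu B(x^*)$.

It remains to show that each of (a), (b), (c) excludes $P_*=p_0$. Assume $P_*=p_0$, so that $B=B_0$. In case (a), $p_0=0<P_*$, a contradiction. Case (b) contradicts $B\geq0$ and Lemma \ref{limit}(i).

In case (c), $\alpha=\partial_\nu\rho_0(x^*)$ is positive, because $x^*$ is not degenerate. Fix $\kappa>B''(x^*)/2\geq0$. Since $z=o(\eta)$, there is $s_0>0$ such that, for large $\eta$,
\[
0<D\leq1-\alpha zs+\kappa\eta s^2,\qquad0\leq s\leq s_0.
\]
The quadratic has its minimum at $s=\alpha z/(2\kappa\eta)<s_0$, and this minimum must be positive. We may thus write $\alpha z=-2\sqrt{\kappa\eta}\cos\vartheta$ with $\vartheta=\vartheta(\eta)\in(\pi/2,\pi)$. Then, uniformly in $\vartheta$,
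\[
\phi\geq\frac1{\sqrt{\kappa\eta}}\int_0^{s_0\sqrt{\kappa\eta}}\frac{d\xi}{1+2\xi\cos\vartheta+\xi^2}
=\frac{1-o(1)}{\sqrt{\kappa\eta}}\,\frac{\vartheta}{\sin\vartheta},
\qquad\text{so}\qquad
\liminf_{\eta\to\infty}\frac{\eta^2\phi^3}{z}\geq\frac{\alpha\Lambda}{16\kappa^2}.
\]
Kneser's theorem \cite{Kn} states that $z''+V(\eta)z=0$ has no positive solution on a half-line if $\liminf_{\eta\to\infty}\eta^2V>1/4$. Taking $V=\phi^3/z$, we get $(2\kappa)^2\geq\alpha\Lambda$. Letting $2\kappa\searrow B''(x^*)$ contradicts (c).
\end{proof}

\begin{remark}
Let $f_0=-\sin(2\pi x)$ and $\rho_0=\varepsilon\sin(\pi x)$. For $\varepsilon=0$ this is a steady state. For every $\varepsilon>0$, case (a) applies with $S=\{0,1\}$. Here $f_0'$ is largest at an interior point, where the vorticity vanishes, and $f_x$ tends to $+\infty$ at the points where $f_0'$ is smallest.
\end{remark}

\begin{remark}\label{steady}
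For $\pi/2<\vartheta<\pi$, the pair
\[
f=\cos(\vartheta(2x-1))-\cos\vartheta,\qquad\rho=4\vartheta^2|\cos\vartheta|\,f\geq0
\]
is a steady solution of \eqref{reduced}--\eqref{dbc}, since $ff''-f'^2+\rho=-4\vartheta^2\sin^2\vartheta$. One computes
\[
S=\{0\},\quad p_0=\frac1{2\vartheta\sin\vartheta},\quad\rho'(0)=8\vartheta^3|\cos\vartheta|\sin\vartheta,\quad B_0'(0)=0,\quad B_0''(0)=\frac{8\vartheta^3}{\sin\vartheta}.
\]
For the minimizing $\vartheta$ we get $B_0''(0)^2=\Lambda\rho'(0)$, so $\Lambda$ cannot be increased in (c). Adding to $f$ a function in $C_c^\infty(0,1)$ with a large positive derivative somewhere produces data satisfying (b). Hence a global solution and a singular one can have the same data near $Z$.
\end{remark}

The next two lemmas use analyticity only through the following fact. If $A\geq0$ is analytic on $[0,1]$ and $A\not\equiv0$, then for all small $\varepsilon>0$ the function $A^{-\varepsilon}$ is integrable, and so
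\begin{equation}\label{loj}
\int_0^1\frac{dx}{\zeta+A}\leq C\zeta^{\varepsilon-1},\qquad\zeta>0.
\end{equation}
When $\rho_0<0$ everywhere, we use \eqref{ode} with $m=0$. As in Lemma \ref{time}, it represents the solution up to the time $T=\int_0^{\eta_*}\phi^2$.

\begin{lemma}\label{contact}
Let the data be analytic, $\min\rho_0<0$ and $\eta_*<\infty$. Then $G$ has a finite limit $G_*$. If $D_*=1+\eta_*b+G_*\rho_0$ is not identically zero, then $T^*<\infty$.
\end{lemma}

\begin{proof}
Positivity of $D$ at a point where $\rho_0<0$ bounds $G$. The function $D_*\geq0$ has a zero, since otherwise $G$ would continue past $\eta_*$. As $D_*\not\equiv0$, the ratio of the values of $\gamma_x=1/(\phi D)$ at two fixed points is unbounded as $t\nearrow T$. It therefore suffices to prove $T<\infty$. If $P_*<\infty$, H\"older's inequality gives $T\leq\eta_*^{1/3}P_*^{2/3}$.

Let $P_*=\infty$ and put $\zeta=G_*-G\geq P(\eta)(\eta_*-\eta)$. Then $D=D_*-\zeta(\rho_0+o(1))$ uniformly in $x$. At a zero of $D_*$ we have $\rho_0\neq0$, because $D\geq1$ on $Z$, and then $\rho_0<0$, because $D>0$. Thus, near $\eta_*$,
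\[
D\asymp\zeta+D_*,\qquad\phi\asymp\Psi(\zeta):=\int_0^1\frac{dx}{\zeta+D_*}.
\]
Since $d(P^2)=2\phi^3\,dG$ and $\Psi(2\zeta)\geq\Psi(\zeta)/2$, we have $P^2\geq c\zeta\Psi(\zeta)^3$ for small $\zeta$. By \eqref{loj},
\[
\left|\frac{dt}{d\zeta}\right|=\frac{\phi^2}{P}\leq C\left(\frac{\Psi(\zeta)}{\zeta}\right)^{1/2}\leq C\zeta^{\varepsilon/2-1},
\]
which is integrable at $\zeta=0$.
\end{proof}

\begin{lemma}\label{simple}
Let the data be analytic, $Z\neq\emptyset$, $\eta_*=\infty$ and $P_*<\infty$. If $B'\neq0$ at every point of $S$, then $T^*<\infty$.
\end{lemma}

\begin{proof}
Here $S\subset\{0,1\}$, and for large $\eta$ we have $D\geq1+c\eta\dist(x,S)$ on a fixed neighborhood of $S$. Outside it, Lemma \ref{limit}(i) gives $\lambda B-\rho_0\geq c$ for some $\lambda>0$, so $D\geq c(1+z+\eta B)$ once $\eta\geq2\lambda z$. By \eqref{loj}, for some $\varepsilon\in(0,1/3)$,
\[
\phi\leq C\eta^{-1}\ln\eta+C\eta^{-\varepsilon}(1+z)^{\varepsilon-1}.
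\]
Let $Y=1+\int_0^\eta\xi\phi(\xi)^3d\xi$, so that $Y\leq1+z$ by \eqref{Bz}, and let $\beta=\frac{2-3\varepsilon}{4-3\varepsilon}\in(0,\frac12)$. At any large $\eta$ where $Y\geq\eta^\beta$,
\[
Y'=\eta\phi^3\leq C\eta^{-2}\ln^3\eta+C\eta^{1-3\varepsilon-3\beta(1-\varepsilon)}\leq C\eta^{\beta-1}.
\]
Hence $Y\leq C\eta^\beta$ for all large $\eta$. By H\"older's inequality,
\[
\int_R^{2R}\phi^2\,d\eta\leq R^{1/3}\left(\frac{Y(2R)}{R}\right)^{2/3}\leq CR^{(2\beta-1)/3}.
\]
Summing over dyadic $R$ gives $T^*<\infty$.
\end{proof}

\section{Global Solutions}\label{sec:global}

For $\rho_0\geq0$, positivity of $D$ means that $G$ lies above a moving wall, and \eqref{ode} describes a particle repelled by that wall. Physical time elapses mainly while the particle is close to the wall. To prove global existence we must therefore limit the energy gained in repeated bounces. Such gains are familiar from Fermi acceleration \cite{Fe} and from resonantly forced oscillators \cite{OR}, although we use no result from those works.

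\begin{proof}[Proof of Theorem \ref{main}(1)]
Here \eqref{pbc} holds and $\rho_0>0$. In place of \eqref{ode} we solve
\[
U''+U=\widetilde\Phi(\eta,U)^3,\qquad U(0)=U'(0)=0,\qquad\widetilde\Phi(\eta,U)=\int_0^1\frac{dx}{\cos\eta-f_0'\sin\eta+U\rho_0}.
\]
Let $D$ be the denominator along the solution. Lemma \ref{construct}, with $\epsilon=1$ and $r=\rho_0$, yields the solution with data $(f_0,\rho_0)$. We must show that $U$ is global and that $\int_0^\infty\phi^2=\infty$.

The denominator is positive for all $x$ exactly when
\[
U>H(\eta):=\max_x\frac{f_0'\sin\eta-\cos\eta}{\rho_0}.
\]
Note that $|H|\leq L:=\max_x(1+f_0'^2)^{1/2}/\rho_0$ and $\widetilde\Phi\leq C/(U-H)$. Applying \eqref{quad} at a maximizing point gives $\widetilde\Phi\geq c(U-H)^{-1/2}$ for $U-H\leq1$. Thus $V(\eta,U)=\int_U^\infty\widetilde\Phi(\eta,g)^3dg$ is finite, and it tends to infinity as $U-H\to0$, uniformly in $\eta$. Differentiation under the integral shows that $|\widetilde\Phi_\eta|\leq-L\widetilde\Phi_U$, so $|V_\eta|\leq L\widetilde\Phi^3$. Therefore $E=\frac12(U'-L)^2+\frac12U^2+V$ satisfies
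\[
E'=LU-L\widetilde\Phi^3+V_\eta\leq L\sqrt{2E}.
\]
It follows that $\sqrt E\leq C(1+\eta)$. Hence $U$ is global and $|U'|\leq C(1+\eta)$.

Choose $M>L$ so that $\widetilde\Phi^3\leq M$ whenever $U\geq M$. For every integer $k\geq0$,
\[
U(k\pi)+U((k+1)\pi)=\int_{k\pi}^{(k+1)\pi}\phi^3\,|\sin\eta|\,d\eta,
\]
so $U>M$ cannot hold on all of $[k\pi,(k+1)\pi]$. By the bound on $U'$, this interval contains a subinterval of length $c/(k+1)$ on which $U\leq M+1$, and hence $\phi\geq c$. Summing over $k$ gives $\int_0^\infty\phi^2=\infty$.
\end{proof}

When $\rho_0$ has zeros, the speed of the wall may be unbounded, and a finer estimate is required.

\begin{lemma}\label{bounded}
Suppose that $\rho_0\geq0$, $Z\neq\emptyset$ and \eqref{hyp} holds. If $T^*<\infty$, then $P_*<\infty$.
\end{lemma}

\begin{proof}
By Lemmas \ref{time} and \ref{nocontact}, $\eta_*=\infty$ and $\int_0^\infty\phi^2<\infty$. Suppose first that $-b\leq p\rho_0$ for some $p$. If $P_*=\infty$, then eventually $G\geq p\eta$, so $\phi\leq1$. This gives $P_*=\int\phi^3<\infty$, a contradiction.

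We may thus assume that no such $p$ exists and that $\rho_0$ vanishes to finite order on $S$, which is then a finite set. We shall prove that $\phi\geq c\eta^{-1/2}$ for large $\eta$, so this case cannot occur. Below, $\eta$ is always large.

\emph{Step 1: the wall.} By a \emph{branch} we mean a small one-sided neighborhood $0<s\leq s_0$ of a point of $S$ on which
\[
b=-\beta s^j(1+O(s)),\qquad\rho_0=\alpha s^n(1+O(s)),\qquad\alpha,\beta>0,\quad1\leq j<n.
\]
By Taylor's formula near $S$, and compactness elsewhere, $-b\leq C\rho_0$ off the branches. So there is at least one branch. Let $q>1$ be the largest value of $n/j$, and call a branch \emph{leading} if $n/j=q$. Define
\[
H(\eta)=\sup_{\{\rho_0>0\}}\frac{-1-\eta b}{\rho_0},\qquad W(\eta)=\int_{\{\eta b<-1/2\}}\frac{dx}{\rho_0}.
\]
Since $D>0$, we have $G\geq H$. Consider a point where $\eta b<-1/2$. Off the branches, $1/\rho_0\leq C\eta$ at that point. On a branch, $s\geq c\eta^{-1/j}$ and $-b/\rho_0\asymp s^{j-n}\leq C\eta^{n/j-1}$. Testing the supremum also at a large multiple of $\eta^{-1/j}$ on a leading branch, we obtain
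\begin{equation}\label{HW}
H\asymp\eta^q,\qquad W\leq C\eta+C\max_{\text{branches}}\eta^{(n-1)/j}\leq C\eta^q.
\end{equation}

\emph{Step 2: an energy inequality.} Let $F=\max(\Phi-2,0)$ and $V(\eta,G)=\int_G^\infty F(\eta,g)^3dg$. As $g\to\infty$, $\Phi(\eta,g)$ decreases to a limit that is at most $1$. So $F$ vanishes for large $g$, locally uniformly in $\eta$, and $V$ is $C^1$. For $g>G(\eta)$, the function $1+\eta b+g\rho_0$ is at least $(g-G)\rho_0$, and it is at least $1/2$ where $\eta b\geq-1/2$. Therefore
\begin{equation}\label{F}
F(\eta,g)\leq\min\left(\phi,\frac{W}{g-G}\right),\qquad\int_G^\infty F^2\,dg\leq2W\phi.
\end{equation}
Let $\ell(\eta)$ and $v(\eta)$ be smooth positive functions with
\begin{equation}\label{chord}
H(\eta+\ell)\leq H(\eta)+\ell v.
\end{equation}
For $g\geq G(\eta)$ we then have $1+(\eta+\ell)b+(g+\ell v)\rho_0\geq0$ for all $x$. Equivalently, $-(b+v\rho_0)\leq(1+\eta b+g\rho_0)/\ell$. Hence $\Phi_\eta+v\Phi_G\leq\Phi/\ell\leq\phi/\ell$ at $(\eta,g)$, and by \eqref{F},
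\[
V_\eta+vV_G=3\int_G^\infty F^2(\Phi_\eta+v\Phi_G)\,dg\leq\frac{6W\phi^2}{\ell}.
\]
Put $E=\frac12(P-v)^2+V(\eta,G)$. Then $E'=(P-v)(\phi^3-F^3-v')+V_\eta+vV_G$, and $0\leq\phi^3-F^3\leq6\phi^2$. So
\begin{equation}\label{energy}
E'\leq-(P-v)v'+6\phi^2\left(|P-v|+W/\ell\right).
\end{equation}

\emph{Step 3: a first bound.} By \eqref{HW}, condition \eqref{chord} holds with $\ell=\eta$ and $v=C_1\eta^{q-1}$ for large $C_1$. Fix a large $\eta_1$ and let $M(\eta)=\max_{[\eta_1,\eta]}E$. Integrating \eqref{energy} gives
\[
M\leq E(\eta_1)+\sqrt{2M}\,(v+6T^*)+CT^*\eta^{q-1}.
\]
Consequently
\begin{equation}\label{crude}
P\leq C\eta^{q-1},\qquad G\leq C\eta^q.
\end{equation}
If some branch has $n\geq2q$, then $D\leq1+CGs^n\leq C$ on it for $s\leq\eta^{-1/2}$. Thus $\phi\geq c\eta^{-1/2}$, as claimed.

Assume from now on that $n<2q$ on every branch. Then leading branches have $j=1$, so $q\geq2$ is an integer. Every branch satisfies $(n-1)/j\leq q-1$: use $n\leq q$ if $j=1$, and $n\leq2q-1$ if $j\geq2$. Hence \eqref{HW} improves to
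\begin{equation}\label{W2}
W\leq C\eta^{q-1}.
\end{equation}

\emph{Step 4: the particle stays near the wall.} The supremum defining $H(\eta)$ is attained at an interior point $x_\eta$, where $\eta b<-1$ and $-b/\rho_0\geq H/\eta\geq c\eta^{q-1}$. By Step 1, $x_\eta$ lies on a leading branch and has $s\asymp1/\eta$. The critical point equation $\eta b'\rho_0=(1+\eta b)\rho_0'$ then gives $\beta\eta s=\frac q{q-1}+O(1/\eta)$. With $\alpha,\beta$ the coefficients of that branch, it follows that
\[
-\frac{b}{\rho_0}(x_\eta)=q\,h_{\alpha,\beta}\,\eta^{q-1}+O(\eta^{q-2}),\qquad h_{\alpha,\beta}=\frac{(q-1)^{q-1}\beta^q}{q^q\alpha}.
\]
Let $h$ be the largest $h_{\alpha,\beta}$ among the leading branches. For a suitable $C_2>0$,
\[
H(\eta+1)-H(\eta)\leq-\frac b{\rho_0}(x_{\eta+1})\leq qh(\eta+C_2)^{q-1}=:v(\eta).
\]
Testing the supremum at $\beta\eta s=q/(q-1)$ on a branch realizing $h$ also gives $H\geq h\eta^q-C\eta^{q-1}$.

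Use \eqref{energy} with this $v$ and $\ell=1$, and set
\[
Q=G-h(\eta+C_2)^q+\frac{E}{v'}.
\]
Since $v'>0$ and $v''\geq0$, estimates \eqref{energy}--\eqref{W2} yield
\[
Q'\leq P-v+\frac{E'}{v'}\leq\frac{6\phi^2(|P-v|+W)}{v'}\leq C\eta\,\phi^2.
\]
Thus $Q\leq C\eta$. As $E\geq0$ and $q\geq2$, we conclude that $G-H\leq C\eta^{q-1}$.

Finally, write $D=(1+\eta b+H\rho_0)+(G-H)\rho_0$. The first term is nonnegative and vanishes at $x_\eta$. For $|x-x_\eta|\leq\eta^{-3/2}$, its second $x$-derivative is $O(\eta^2)$, and $\rho_0=O(\eta^{-q})$. So $D\leq C/\eta$ on this interval, and $\phi\geq c\eta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose $T^*<\infty$. By Lemmas \ref{nocontact} and \ref{bounded}, $\eta_*=\infty$ and $P_*<\infty$. Let $x^*\in S$ be degenerate. Recall that $B\geq0=B(x^*)$. If $x^*$ is interior, then $B'(x^*)=0$. If it is an endpoint, then $0\leq\partial_\nu B(x^*)=-\partial_\nu f_0'(x^*)\leq0$. In both cases Lemma \ref{limit}(ii) gives $T^*=\infty$, a contradiction.
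\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
(1) If $\eta_*<\infty$, then $\min\rho_0<0$ by Lemma \ref{nocontact}. Since $D_*\geq1$ on $Z$, Lemma \ref{contact} gives blowup. If $\eta_*=P_*=\infty$, then $\rho_0=\lim D/G\geq0$. Condition \eqref{hyp} holds by analyticity (its second alternative holds if $\rho_0\equiv0$), so $T^*=\infty$ by Lemma \ref{bounded}. If $\eta_*=\infty$ and $P_*<\infty$, apply Lemmas \ref{limit}(ii) and \ref{simple}, noting that $B'=P_*\rho_0'-f_0''$.

(2) Suppose $\min\rho_0<0$ and $T^*=\infty$. If $Z\neq\emptyset$, the proof of (1) shows that $\eta_*=\infty$ and $P_*<\infty$, and that $B\geq0$ vanishes together with $B'$ at a point of $S$. Take $p=P_*$. If $Z=\emptyset$, then $\rho_0<0$ and $m=0$, and $0<\int_0^1D\,dx=1+G\int_0^1\rho_0\,dx$ bounds $G$. Since $G$ is increasing and strictly convex, $\eta_*<\infty$. Lemma \ref{contact} forces $D_*\equiv0$, so $f_0'-p\rho_0$ is constant for $p=G_*/\eta_*$.
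\end{proof}

For a fluid that starts from rest, the criteria become fully explicit.

\begin{corollary}
Let $f_0\equiv0$ and let $\rho_0$ be analytic and nonconstant. Under \eqref{pbc}, the solution is global if and only if $\rho_0\geq0$. Under \eqref{dbc}, it is global if and only if $\rho_0\geq0$ and $\rho_0$ has a multiple zero in $[0,1]$.
\end{corollary}

\begin{proof}
If $\min\rho_0<0$, apply Theorem \ref{analytic}(2). If $\rho_0\geq0$, then $S=Z$ and the degenerate points are the multiple zeros. Apply parts (1), (2) and (3a) of Theorem \ref{main}.
\end{proof}

\section{A Periodic Singularity Arising from a Smooth Nonnegative Temperature}\label{sec:flat}

We now prove Theorem \ref{flat}. The temperature will have a sequence of very deep positive dips that accumulate at $x=0$. The wall of \S\ref{sec:global} then speeds up abruptly infinitely often. Each time it throws the particle off, and the bounces take a finite total amount of physical time.

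Fix a smooth nondecreasing $\sigma:\mathbb R\to\mathbb R$ with $\sigma(w+1)=\sigma(w)+1$ and $\sigma=0$ on $[-\frac14,\frac14]$. For $0<x<1$ put $w=1/\sin(\pi x)$. In this section $b$ is not given by \eqref{S}. Instead we define
\[
b=-4^{-\sigma(w)},\qquad r_1=4^{-w}\sin^2(\pi w),\qquad r=r_1+\exp\big(-4^{\sigma(w)}\big).
\]
All $w$-derivatives of these functions decay exponentially in $w$, while the $x$-derivatives of $w$ grow polynomially in $w$. So $b$ and $r$ extend to smooth, even, $1$-periodic functions that vanish to infinite order at $0$, and $r>0$ on $(0,1)$. Let
\[
D=1+\eta b+Gr,\qquad\phi=\int_0^1\frac{dx}{D},\qquad G''=\phi^3,\qquad P=G'.
\]
For $n\geq1$ set
\[
\delta_n=\exp(-4^n),\qquad\eta_n=\tfrac12\,4^n,\qquad J_n=\{x:|w-n|\leq\tfrac14\},\qquad u_n(\eta)=1-4^{-n}\eta+\delta_nG(\eta).
\]
Each $u_n$ is convex, and $D=u_n+Gr_1$ on $J_n$. We start the equation at $\eta=\eta_N$, with $N$ large, from
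\[
G(\eta_N)=2/\delta_{N-1},\qquad P(\eta_N)=1/\delta_{N-1}.
\]
Then $u_N(\eta_N)>0$, and the following property holds for $n=N$:
\begin{equation}\label{ind}
u_{n-1}(\eta_n)\geq1/n,\qquad0\leq u_{n-1}'(\eta_n)\leq1.
\end{equation}
The proof of \eqref{off} below, taken at $\eta=\eta_N$, shows that $D>0$ initially. By Lemma \ref{nocontact}, $G$ exists for all $\eta\geq\eta_N$. Moreover $G\leq\eta P$, since this holds initially and $(\eta P-G)'>0$.

\begin{lemma}\label{bounce}
Let $N$ be sufficiently large and $n\geq N$. If \eqref{ind} holds for $n$, then it holds for $n+1$, and
\begin{equation}\label{window}
\int_{\eta_n}^{\eta_{n+1}}\phi^2\,d\eta\leq C\big(64^n\delta_n^{1/4}+n^24^{-n}\big).
\end{equation}
\end{lemma}

\begin{proof}
All constants are independent of $n$ and $N$, and $o(1)$ refers to $n\to\infty$. Write $\delta=\delta_n$ and $u=u_n$, and let $\eta\in[\eta_n,\eta_{n+1}]$. Since $\delta_{n-1}=\delta^{1/4}$, \eqref{ind} gives
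\begin{equation}\label{GP}
G(\eta)\geq\delta^{-1/4},\qquad P(\eta_n)\leq2\delta^{-1/4},\qquad G(\eta_n)\leq4^n\delta^{-1/4}.
\end{equation}

\emph{Step 1: only $J_n$ matters.} We claim that
\begin{equation}\label{off}
D\geq\frac1n+\frac12Gr_1\qquad\text{off }J_n.
\end{equation}
There are four regions to check.
\begin{itemize}
\item If $w\geq n+\frac34$, then $\eta|b|\leq\frac12$.
\item If $w<n+\frac34$ and $x$ lies in no $J_k$, then $\frac12Gr_1\geq4^{-n-2}\delta^{-1/4}\geq\eta\geq\eta|b|$.
\item On $J_k$ with $k\leq n-2$, we have $\delta_kG\geq\delta^{1/16-1/4}\geq\eta$, so $u_k\geq1$.
\item On $J_{n-1}$, \eqref{ind} and convexity give $u_{n-1}\geq1/n$.
\end{itemize}
This proves \eqref{off}. Put $L=4^{n-2}$, so that $G\geq e^{4L}$. On the set where $w\leq L$ and $|\sin(\pi w)|\geq e^{-L/2}$ we have $Gr_1\geq e^L$. Since $|dx|=dw/(\pi w\sqrt{w^2-1})$, the complement of this set has measure at most $C/L+Ce^{-L/4}$. On $J_n$ we have $r_1\asymp4^{-n}(w-n)^2$ and $|dx|\asymp n^{-2}dw$, and also $0<u\leq1+\delta G\leq4^{-n}G$. Therefore
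\begin{equation}\label{split}
\int_{[0,1]\setminus J_n}\frac{dx}{D}\leq Cn4^{-n},\qquad\int_{J_n}\frac{dx}{D}\asymp\frac{2^n}{n^2\sqrt{uG}}.
\end{equation}

Regard $u$ as a function of $\tau=4^{-n}\eta\in[\frac12,2]$. Then $\delta G=u+\tau-1$ and $u_{\tau\tau}=16^n\delta\phi^3$. By \eqref{split},
\begin{equation}\label{force}
c\mu u^{-3/2}\leq u_{\tau\tau}\leq C\mu u^{-3/2}+\delta,\qquad\mu(\tau)=128^nn^{-6}\delta\,G^{-3/2}.
\end{equation}
The function $\mu$ is decreasing. By \eqref{GP}, $\mu\leq\delta$, $u(\frac12)=\frac12+o(1)$ and $u_\tau(\frac12)=-1+o(1)$.

\emph{Step 2: the bounce.} We use $d(u_\tau^2)=2u_{\tau\tau}\,du$ on the intervals where $u$ is monotone. While $u$ decreases and $u\geq\delta$, the quantity $u_\tau^2$ loses at most $2\int_\delta^1(C\delta u^{-3/2}+\delta)\,du=o(1)$. So $u$ reaches $\delta$ at a time $\tau_1=1+o(1)$, with $u_\tau(\tau_1)=-1+o(1)$. Put $\mu_1=\mu(\tau_1)$. Since $G(\tau_1)\leq1/\delta$, we have $\delta^3\leq\mu_1\leq\delta$.

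Let $\tau_2$ be the smaller of $\tau_1+n\delta$ and the first time, if any, at which $u$ returns to $\delta$. On $[\tau_1,\tau_2]$ the function $G$ increases by at most $n$, so $\mu\asymp\mu_1$ there. Let $a$ be the minimum of $u$ on this interval. For a large constant $C_1$,
\[
2\int_{C_1\mu_1^2}^\delta(C\mu_1u^{-3/2}+\delta)\,du\leq\frac12.
\]
Hence $u_\tau\leq-\frac12$ until $u=C_1\mu_1^2$, which happens before $\tau_1+2\delta$. Thus $a\leq C_1\mu_1^2$. The lower bound in \eqref{force}, integrated from the point of minimum, gives
\[
u_\tau^2\geq c\mu_1\big(a^{-1/2}-u^{-1/2}\big)\qquad\text{on }[\tau_1,\tau_2].
\]
At $\tau=\tau_1$ this shows that $\mu_1a^{-1/2}\leq C$. Consequently $a\asymp\mu_1^2$, and on $[\tau_1,\tau_2]$
\begin{equation}\label{speed}
u_\tau^2\geq c\big(1-\sqrt{a/u}\,\big).
\end{equation}
It follows that
\[
\tau_2-\tau_1\leq C\int_a^\delta\big(1-\sqrt{a/u}\,\big)^{-1/2}du\leq C\delta<n\delta.
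\]
So $\tau_2$ is the return time, and $u_\tau(\tau_2)\geq c$. By convexity $u_\tau\geq c$ on $[\tau_2,2]$. Hence $u(2)\geq c/2$, and \eqref{speed} holds on all of $[\frac12,2]$.

After the minimum, the upper bound in \eqref{force} gives $u_\tau^2\leq C\mu_1a^{-1/2}+2\delta u\leq C+2\delta u$, and convexity gives $u\leq\delta+2u_\tau$. Thus $u$ and $u_\tau$ are bounded by a constant. Since $u_n'=4^{-n}u_\tau$, property \eqref{ind} holds for $n+1$.

\emph{Step 3: the elapsed time.} By \eqref{speed} and $a\geq c\delta^6$,
\[
\int_{1/2}^2\frac{d\tau}{u}\leq C\int_a^C\frac{du}{u\,(1-\sqrt{a/u}\,)^{1/2}}\leq C\ln\frac1a\leq C4^n.
\]
By \eqref{GP} and \eqref{split}, $\phi^2\leq C4^n\delta^{1/4}u^{-1}+Cn^216^{-n}$. Integrating with $d\eta=4^nd\tau$ gives \eqref{window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
By Lemma \ref{bounce} and induction, $T=\int_{\eta_N}^\infty\phi^2\,d\eta$ is finite. Lemma \ref{construct}, with $\gamma(t,0)=0$, gives a smooth solution of \eqref{reduced}--\eqref{dbc} on $[0,T)$. Because $b$ and $r$ are even and periodic, $\gamma(t,\cdot)$ extends to an odd diffeomorphism of $\mathbb R$ with $\gamma(t,x+1)=\gamma(t,x)+1$. So $f$ and $\rho$ are smooth and periodic, $f$ is odd, and \eqref{pbc} holds as well. Take $(f_0,\rho_0)$ to be the values at $t=0$. Since $\rho\circ\gamma=r\gamma_x$, we have $\rho_0>0$ on $(0,1)$.

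At $x=0$ we have $D=1$, so $\gamma_x(t,0)=1/\phi$ and
\[
\int_0^T\gamma_x(t,0)^2\,dt=\int_{\eta_N}^\infty d\eta=\infty.
\]
Hence $\int_0^tf_x(t',0)\,dt'=\ln\big(\gamma_x(t,0)/\gamma_x(0,0)\big)$ is unbounded on $[0,T)$, and $T^*=T<\infty$.
\end{proof}

\section{Conclusions}\label{sec:concl}

For nonnegative temperatures satisfying \eqref{hyp}, the behavior of \eqref{reduced} is organized by the set $S$ of zeros of $\rho_0$ at which $f_0'$ is largest among all zeros. One degenerate point in $S$ prevents blowup. If there is none, blowup is equivalent to $P_*>p_0$ and proceeds at the rates \eqref{rates}. The suggestion in \cite{SW} that periodic solutions remain regular is correct for nonnegative temperatures with zeros of finite order, and fails for a nonnegative temperature with a single zero of infinite order.

Two limitations should be noted. Outside the explicit cases of Theorems \ref{main} and \ref{analytic}, applying the criteria requires solving the scalar problem \eqref{ode}. In addition, we have not classified the smooth nonanalytic data for which $\rho_0$ takes negative values, nor those for which $S$ has a degenerate point and \eqref{hyp} fails.

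\end{document}
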